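\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\def\tri{\mathcal{T}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Vertices and orbits in even triangulations of 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a closed 3--manifold has an even triangulation with $k$ vertices if and only if its fundamental group acts on four letters with at most $k$ orbits. This contains the necessary and the sufficient conditions of Rubinstein and Tillmann, apart from their necessary condition for two vertices. That condition fails for the lens space $L(9,1)$, and is replaced by a sharp one.
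\end{abstract}

\maketitle

\section{Introduction}

Fisk~\cite{Fisk} and Joswig~\cite{Joswig} study the permutations that arise when a colouring of one simplex is carried around a triangulated manifold. If the manifold $M$ has dimension three and the triangulation is \emph{even}, meaning that every edge has even degree, these permutations form a \emph{symmetric representation} $\pi_1(M)\to\Sym(4)$. Rubinstein and Tillmann~\cite{RT} use it to study singular even triangulations of closed, orientable 3--manifolds. Their main result consists of the following assertions.
\begin{itemize}
\item[(a)] An even triangulation with three vertices forces $\pi_1(M)$ to map onto $C_2$ or $C_3$.
\item[(b)] An even triangulation with two vertices forces $\pi_1(M)$ to map onto $C_2$ or $\Alt(4)$, or else three of its triangles form a spine of an $L(3,1)$ summand of $M$.
\item[(c)] An even triangulation with one vertex forces $\pi_1(M)$ to map onto $C_2\times C_2$, $C_4$, $\Alt(4)$ or $\Sym(4)$.
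\item[(d)] If $\pi_1(M)$ maps onto $C_2$, there is an even triangulation with two vertices.
\item[(e)] If $\pi_1(M)$ maps onto $C_2\times C_2$ or $C_4$, there is an even triangulation with one vertex.
\end{itemize}
Their arguments for (b) and (c) are case analyses of quadrilateral surfaces in covering spaces. Those for (d) and (e) assume that $M$ is irreducible, and reduce the intersection matrices of two-sided and one-sided Heegaard diagrams. This paper replaces all of these arguments by the proof of one statement.

\begin{theorem}\label{thm:main}
Let $M$ be a closed, connected $3$--manifold and $\rho\colon\pi_1(M)\to\Sym(4)$ a homomorphism. Then $M$ has an even triangulation with symmetric representation $\rho$ and exactly $k$ vertices if and only if $\rho$ has at most $k$ orbits on the four letters.
\end{theorem}

\begin{corollary}\label{cor:main}
A closed, connected $3$--manifold $M$ has an even triangulation with exactly
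$$
\left.\begin{array}{l}
\text{three vertices}\\ \text{two vertices}\\ \text{one vertex}
\end{array}\right\}
\text{ if and only if $\pi_1(M)$ maps onto }
\left\{\begin{array}{l}
C_2\text{ or }C_3,\\ C_2\text{ or }C_3,\\
C_2\times C_2,\ C_4,\ \Alt(4)\text{ or }\Sym(4).
\end{array}\right.
$$
\end{corollary}

The corollary gives (a), (c), (d) and (e), with no assumption of orientability or irreducibility. \emph{Assertion \textup{(b)} is false as stated}: Example~\ref{exa:lens} is a counterexample that can be checked by hand. The middle line of the corollary takes its place and, being an equivalence, cannot be improved.

Necessity is a count of orbits. For sufficiency, we realise $\rho$ with many vertices, and then merge them two at a time by a local move. The only facts quoted are that 3--manifolds can be triangulated and that triangulations are dual to special spines. Section~\ref{sec:reps} sets up the labellings used throughout, and the proof occupies \S\S\ref{subsec:necessary}--\ref{subsec:few}. The supplements to (d) and (e) in \cite{RT}, which concern Heegaard diagrams and edges of degree two, are recovered afterwards in \S\ref{subsec:Heegaard}.

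Several ingredients have appeared before. The link between vertices and orbits is present in \cite[\S2.3]{RT}, and Enami~\cite{Enami} uses it, together with equivariant colourings of the universal cover, for simplicial triangulations. Izmestiev and Joswig~\cite{IJ} realise coverings with at most four sheets by triangulations, without control of the number of vertices. For trivial $\rho$ and $k=4$, Theorem~\ref{thm:main} is the 3--dimensional case of Pezzana's theorem~\cite{Pezzana}. The plan of subdividing and then removing vertices by tunnels in the dual spine is used by Kalelkar, Schleimer and Segerman~\cite{KSS}, whose existence theorem needs infinitely many labels; here there are only four. Our tunnel is a variant of the edge switching of Lins~\cite{Lins} for coloured graphs.

\section{Labellings and symmetric representations}\label{sec:reps}

The counterexample in \S\ref{subsec:example} is independent of the rest of the paper. Conventions are fixed in \S\ref{subsec:spines}, and evenness is translated into the existence of a labelling in \S\ref{subsec:labellings}.

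\subsection{An example}\label{subsec:example}

\begin{example}[A lens space]\label{exa:lens}
Mark nine equally spaced points $0,\dots,8$ on the equator of a 3--ball. Gluing the upper hemisphere to the lower one, by reflection followed by the rotation $i\mapsto i+1$, gives $L(9,1)$. Divide the upper hemisphere by six diagonals into the triangles
$$[0,1,2],\quad[2,3,4],\quad[0,2,4],\quad[0,4,5],\quad[0,5,7],\quad[5,6,7],\quad[0,7,8].$$
Copy these to the lower hemisphere by the gluing map, and cone to the centre of the ball. This triangulates $L(9,1)$ with fourteen tetrahedra and two vertices.

The equator gives one edge, of degree $18$, and each diagonal gives an edge of degree $4$. The numbers of upper triangles at the points $0,\dots,8$ are $5,1,3,1,3,3,1,3,1$. The degree of a radial edge is the sum of two of these odd numbers. Hence the triangulation is even.

The fundamental group is $C_9$. It maps onto neither $C_2$ nor $\Alt(4)$, and it has no free factor $C_3$, so there is no $L(3,1)$ summand. Thus (b) fails.
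\end{example}

\begin{remark}
The last step of the argument for (b) in \cite[\S4.1]{RT} cones a circle of three edges to a vertex, and takes the result to be a disc. In a singular triangulation, the three triangles involved need not share their edges at that vertex.
\end{remark}

\subsection{Triangulations and spines}\label{subsec:spines}

Throughout, $M$ is a closed, connected 3--manifold, and $\pi_1(M)$ acts on its universal cover $\widetilde M$ by deck transformations. A \emph{triangulation} $\tri$ expresses $M$ as a quotient of finitely many tetrahedra, with their triangles glued in pairs by affine maps. The vertices of a tetrahedron before gluing are its \emph{corners}. The \emph{degree} of an edge of $\tri$ is the number of edges of tetrahedra identified to it.

A compact 2--dimensional polyhedron $P\subset M$ is \emph{simple} if the pair $(M,P)$ is locally modelled on the interior of a tetrahedron with its dual 2--skeleton. It then divides $M$ into \emph{true vertices}, \emph{triple lines}, \emph{faces} and complementary \emph{regions}. If all of these are open cells, we call $P$ a \emph{special spine}. The special spines in $M$ are exactly the dual 2--skeleta of its triangulations; see \cite[\S1.1]{Matveev}. True vertices, triple lines, faces and regions are dual to tetrahedra, triangles, edges and vertices respectively.

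\subsection{Symmetric representations}\label{subsec:labellings}

A labelling of the vertices of a complex is \emph{proper} if the two ends of each edge have different labels. Let $\Sym(4)$ act on $\{0,1,2,3\}$, and let $\rho\colon\pi_1(M)\to\Sym(4)$ be a homomorphism. A \emph{$\rho$--labelling} of $\tri$ is a proper labelling $\lambda$ of the lifted triangulation of $\widetilde M$ by $0,1,2,3$ such that
$$\lambda\circ\gamma=\rho(\gamma)\circ\lambda\qquad\text{for all }\gamma\in\pi_1(M).$$
Each tetrahedron of $\widetilde M$ then carries all four labels. In particular, the two corners opposite a triangle have the same label.

\begin{lemma}[Evenness and labellings]\label{lem:even}
A triangulation is even if and only if it has a $\rho$--labelling for some $\rho$.
\end{lemma}

\begin{proof}
Label the corners of one tetrahedron of $\widetilde M$ by $0,1,2,3$. On crossing a triangle, keep its three labels and give the fourth to the new corner. During a circuit of an edge, the third corners of the successive triangles alternate between the two labels not on the edge. So the labels return to their initial positions precisely when the degree is even.

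Hence a labelled triangulation is even. Conversely, if $\tri$ is even, then the procedure is independent of the path taken, because the dual 2--skeleton in $\widetilde M$ is simply connected. It therefore defines a proper labelling $\lambda$. A proper labelling is determined by its values on one tetrahedron, so $\lambda\circ\gamma=\rho(\gamma)\circ\lambda$ for a unique permutation $\rho(\gamma)$. Uniqueness makes $\rho$ a homomorphism.
\end{proof}

This $\rho$, which is unique up to conjugation, is the \emph{symmetric representation} of $\tri$.

\section{Even triangulations of closed 3--manifolds}

\subsection{Even triangulations with few vertices}\label{subsec:necessary}

\begin{lemma}[Vertices and orbits]\label{lem:orbits}
A $\rho$--labelled triangulation has at least as many vertices as $\rho$ has orbits. If it has more, then the two corners opposite some triangle lie at different vertices of $M$.
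\end{lemma}

\begin{proof}
The labels of the lifts of a vertex form one orbit, and every label occurs. This proves the first claim.

Suppose that for every triangle the two opposite corners lie at the same vertex of $M$. Then the image in $M$ of the corner labelled $i$ does not change as we pass from a tetrahedron of $\widetilde M$ to a neighbour. So all corners labelled $i$ map to a single vertex $v_i$. Equivariance gives $v_{\rho(\gamma)(i)}=v_i$, so there is only one vertex for each orbit.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
For the theorem, this is the first claim of Lemma~\ref{lem:orbits}. Let $G$ be the image of $\rho$. If there are at most three vertices, then $G$ is non-trivial. Being soluble of order dividing $24$, it maps onto $C_2$ or $C_3$. If there is one vertex, then $G$ is transitive. So $G$ is $C_2\times C_2$, $C_4$, $\Alt(4)$, $\Sym(4)$ or dihedral of order eight, and the last of these maps onto $C_2\times C_2$.
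\end{proof}

\subsection{Existence of even triangulations with many vertices}\label{subsec:many}

The next lemma is a case of a known extension principle; see Fisk~\cite{Fisk}, Goodman and Onishi~\cite{GO}, and Izmestiev, Klee and Novik~\cite[Theorem 3.1]{IKN}. We include a proof. The empty complex has dimension $-1$.

\begin{lemma}[Labelling a cone]\label{lem:cone}
Let $L$ be a properly labelled finite simplicial complex, and let $A$ be any set of at least $\dim L+2$ labels. Then the cone on $L$ has a subdivision, unchanged on $L$, to which the labelling extends properly with all new labels in $A$.
\end{lemma}

\begin{proof}
We use induction on $\dim L$. Give the cone point $p$ a label $a\in A$. The only improper edges are the edges $[p,v]$ with $v$ labelled $a$, and no simplex contains two of them. If $m$ is the midpoint of such an edge, then the star of the edge is the suspension, with poles $p$ and $v$, of the cone $m*\lk(v,L)$. The label $a$ does not occur on $\lk(v,L)$. By induction, we can subdivide and label this smaller cone using $A\setminus\{a\}$. Its suspension is then properly labelled, and the boundary of the star is unchanged.
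\end{proof}

\begin{lemma}[Realising a representation]\label{lem:realise}
For every $\rho$ and every $k$, there is a $\rho$--labelled triangulation of $M$ with at least $k$ vertices.
\end{lemma}

\begin{proof}
Take a simplicial triangulation of $M$ with at least $k$ vertices. We subdivide and label its lift equivariantly, one skeleton at a time. Choose one lift of each $d$--simplex. Its boundary has already been treated, so Lemma~\ref{lem:cone} applies to it with $A=\{0,1,2,3\}$. Copy the result to the translate by each $\gamma\in\pi_1(M)$, permuting the labels by $\rho(\gamma)$. This is consistent, since $\pi_1(M)$ permutes the lifts freely and the previous stage was equivariant.
\end{proof}

\subsection{Existence of even triangulations with few vertices}\label{subsec:few}

\begin{lemma}[Merging two vertices]\label{lem:merge}
If a $\rho$--labelled triangulation of $M$ has more vertices than $\rho$ has orbits, then $M$ has a $\rho$--labelled triangulation with exactly one vertex fewer.
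\end{lemma}

\begin{proof}
By Lemma~\ref{lem:orbits}, there are tetrahedra $\sigma=[u,b,c,d]$ and $[w,b,c,d]$, not necessarily distinct, glued along $[b,c,d]$ and with $u$ and $w$ at different vertices of $M$.

We first arrange that $[u,b]$ and $[u,c]$ are different edges of the triangulation. Take three copies $\sigma_1,\sigma_2,\sigma_3$ of $\sigma$. Using identity maps, glue $\sigma_1$ to $\sigma_2$ along the two triangles containing $[u,b]$, and $\sigma_2$ to $\sigma_3$ along the two containing $[c,d]$. The result is a ball with the same boundary as $\sigma$, and we substitute it for $\sigma$. (This is the familiar 0--2 move.) The vertices are unchanged and the labelling stays proper. Now rename $\sigma_1$ as $\sigma$. It still meets $[w,b,c,d]$ along $[b,c,d]$. Its edge $[u,b]$ runs through the interior of the ball, while $[u,c]$ lies on the boundary.

Pass to the dual spine, and let $U\ne W$ be the regions containing $u$ and $w$. The triangles $[u,b,c]$ and $[w,b,c]$ are different, as the first has one more corner in $U$ than the second. They are dual to two sides of the face $F$ dual to $[b,c]$. Join these sides by an embedded arc $\alpha$ across $F$. There are coordinates near $\alpha$ in which $\alpha=[-1,1]\times\{(0,0)\}$ and the spine is
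$$|z|=\max\{0,f(x,y)\},\qquad\text{where } f(x,y)=|x|-1.$$
The two wedges $|z|<f$ belong to $U$ and $W$. Increase $f$ near $\alpha$, so that the set $\{f>0\}$ gains a thin strip along $\alpha$. This opens a tunnel from $U$ to $W$, and gives a new simple polyhedron in $M$ with the same true vertices. We check that it is a special spine.

\emph{Regions.} The two different balls $U$ and $W$ are joined by a 1--handle, and so become one ball. The other regions remain balls.

\emph{Triple lines.} Two different arcs are each cut in half, and each half of the first is joined to a half of the second. This gives two arcs.

\emph{Faces.} First $F$ is cut along $\alpha$, after which all faces are still discs. Then two bands are added, namely the roof and the floor of the tunnel. The roof joins discs $X_b$ and $Z_b$ lying in the old faces dual to $[u,b]$ and $[w,b]$. The floor joins discs $X_c$ and $Z_c$ lying in those dual to $[u,c]$ and $[w,c]$. For each disc, count how many of its two sides face $U$. The count for $X_b$ exceeds that for $Z_b$ by one, and likewise for $X_c$ and $Z_c$. So each band joins two different discs, and the two bands can join the same pair only if $X_b=X_c$. This is excluded because $[u,b]\ne[u,c]$. Hence all the new faces are discs.

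The new spine is therefore dual to a triangulation of $M$ with one vertex fewer. Since $u$ and $w$ are opposite the same triangle, each lift of the tunnel to $\widetilde M$ joins two regions with the same label. So the new regions inherit an equivariant labelling, and every face still separates different labels.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Suppose $\rho$ has at most $k$ orbits. Start with the triangulation of Lemma~\ref{lem:realise}, and apply Lemma~\ref{lem:merge} until $k$ vertices remain. The result is even by Lemma~\ref{lem:even}. For the corollary, the groups $\langle(01)(23)\rangle\cong C_2$ and $\langle(012)\rangle\cong C_3$ have two orbits each, and each of $C_2\times C_2$, $C_4$, $\Alt(4)$ and $\Sym(4)$ has a transitive action on four letters.
\end{proof}

\begin{remark}
This also settles the three problems posed in \cite[\S4]{RT}. An epimorphism onto $\Alt(4)$ or $\Sym(4)$ always yields an even triangulation with one vertex. Such a triangulation does not force $H_1(M;\Z_2)\neq0$, as binary tetrahedral space shows. Finally, composing an epimorphism onto $\Alt(4)$ with $\Alt(4)\to C_3$ yields an even triangulation with two vertices. These correspond to the orbits $\{0,1,2\}$ and $\{3\}$, so each tetrahedron has three corners at the first and one at the second.
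\end{remark}

\subsection{Heegaard diagrams}\label{subsec:Heegaard}

It remains to recover the supplements to (d) and (e) stated in \cite[\S\S4.3--4.4]{RT}. A \emph{Heegaard diagram} is a closed surface cutting $M$ into two handlebodies, together with meridian discs cutting each handlebody into a single ball. In a \emph{one-sided} diagram, the surface is one-sided and there is just one handlebody. A triangulation is \emph{dual} to a diagram if its spine is the union of the surface and the discs.

\begin{proposition}
Suppose $M$ is orientable.
\begin{enumerate}
\item The triangulation in \textup{(d)} can be chosen dual to a Heegaard diagram, and that in \textup{(e)} dual to a one-sided Heegaard diagram.
\item If $M$ is irreducible and not $\R P^3$, then in \textup{(d)} one can also avoid edges of degree two.
\end{enumerate}
\end{proposition}

The quadrilateral surface in the proof of (1), and the treatment of degree two in the proof of (2), follow \cite{RT}.

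\begin{proof}
(1) Apply Theorem~\ref{thm:main}, taking the image of $\rho$ to be $\langle(01)(23)\rangle$ for (d), and $\langle(01)(23),(02)(13)\rangle$ or $\langle(0213)\rangle$ for (e). Each of these groups preserves the partition $\{\{0,1\},\{2,3\}\}$. So the edges labelled $01$ or $23$ descend to a graph $\Gamma\subset M$ containing exactly one pair of opposite edges of each tetrahedron. The faces dual to the other edges meet each tetrahedron in a quadrilateral separating this pair. Hence they form a closed surface $S$ whose complement is an open regular neighbourhood of $\Gamma$. The remaining faces are meridian discs, cutting this neighbourhood into one ball for each vertex.

In case (d), the two vertices correspond to the orbits $\{0,1\}$ and $\{2,3\}$, so $\Gamma$ has two components, separated by $S$. In case (e), $\Gamma$ is connected. There is then one handlebody, whose connected boundary double covers $S$, so $S$ is one-sided.

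(2) Let $M=Y\cup_S Y'$ be a Heegaard splitting of least genus. No essential curve on $S$ bounds discs on both sides: the resulting sphere would bound a ball, and replacing the part of $S$ in that ball by a disc would lower the genus.

Let $\varphi\colon\pi_1(M)\to\Z_2$ be onto. The handles of $Y$ generate $\pi_1(M)$, so $\varphi=1$ on one of them. Slide every handle with $\varphi=0$ over this one. Now $\varphi=1$ on all handles, so $\varphi$ counts, modulo two, the intersections of a loop in $Y$ with the union $D$ of their meridian discs. Choose $D'\subset Y'$ in the same way, and isotope $\partial D$ and $\partial D'$ to cross minimally. Each of these boundary curves is null-homotopic in $M$, so it carries an even number of crossings.

An essential curve missing $\partial D$ and $\partial D'$ would bound discs on both sides. Hence $\partial D\cup\partial D'$ cuts $S$ into polygons, and $S\cup D\cup D'$ is a special spine with two regions. The sides of each polygon alternate between $\partial D$ and $\partial D'$, and minimality excludes bigons. So the dual triangulation is even, and an edge of degree two could only be dual to a meridian disc with two crossings, say $D_1\subset D$.

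If $\partial D_1$ met a disc of $D'$ exactly once, the splitting would destabilise. So both crossings lie on one disc of $D'$. Cutting $Y'$ along the other discs gives a solid torus $V$, around which $\partial D_1$ winds $0$ or $\pm2$ times. In the first case $\partial D_1$ bounds a disc in $V$, and hence on both sides of $S$. In the second, the union of $V$ with a neighbourhood of $D_1$ is a punctured $\R P^3$, so $M=\R P^3$ by irreducibility. Both are excluded.
\end{proof}

\end{document}
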